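\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ol}{\overline}

\title[Shafarevich conjecture for polycurves via Jacobians]{A short proof of the Shafarevich conjecture for proper hyperbolic polycurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Shafarevich conjecture for proper hyperbolic polycurves over finitely generated fields of characteristic $0$, a theorem of Nagamachi and Takamatsu.
We first show, by Kummer theory, that if the total space and the base of a family of proper hyperbolic curves have good reduction, then so does the Jacobian of its generic fiber, away from finitely many residual characteristics.
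The conjecture then follows by induction from Faltings's theorem.
No good reduction criterion or purity theorem for curves or polycurves is needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
Faltings proved that, over a number field, only finitely many proper hyperbolic curves have a given genus and good reduction outside a given finite set of places.
Javanpeykar \cite{Jav} obtained an analogue for certain fibered surfaces.
Nagamachi and Takamatsu \cite{NT} then treated all proper hyperbolic polycurves, that is, all varieties $X$ at the top of a tower
$$X=X_{n}\to X_{n-1}\to\cdots\to X_{0}=\Spec K$$
of proper smooth families of curves of genus at least $2$ (cf.\,Definition \ref{poly}).
The purpose of this paper is to give a simpler proof of their theorem, in its general form:

\begin{thm}[{\cite[Theorem 3.4]{NT}}; cf.\,Theorem \ref{Shaf} for a stronger form]
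Let $S$ be an integral scheme, flat and of finite type over $\Z$, with function field $K$.
Fix integers $\chi$ and $n\geq1$.
Consider the proper hyperbolic polycurves over $K$ of dimension $n$ and Euler--Poincar\'e characteristic $\chi$ which have a proper smooth model over $O_{S,s}$ for every regular point $s\in S$ of codimension $1$.
They form finitely many $K$-isomorphism classes.
\label{introShaf}
\end{thm}

The statement for number fields, \cite[Theorem 0.1]{NT}, is the case where $S$ is open in the spectrum of a ring of integers.

Faltings's theorem is to be applied to one step of the tower at a time, and the difficulty is that good reduction is assumed only for the total space $X$.
In \cite{NT} this is overcome by extending the whole tower over an open subscheme of $S$.
That extension theorem rests on Nagamachi's good reduction criterion for polycurves \cite{Nag2}, and thus on the non-abelian criterion of Oda and Tamagawa (cf.\,\cite{Oda}) and on homotopy exact sequences for suitable quotients of fundamental groups.
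It also uses Moret-Bailly's purity theorem \cite{MB} and results of Liu and Tong on N\'eron models \cite{LT}.

We neither use nor reprove the extension theorem.
Faltings's theorem only requires good reduction of Jacobians in codimension $1$, and this can be seen directly:

\begin{thm}[cf.\,Theorem \ref{key}]
Let $R$ be a discrete valuation ring of characteristic $0$ in which the order of $\GL_{2g}(\F_{2})$ is invertible.
Let $\mathfrak{Y}$ be a proper smooth $R$-scheme with geometrically connected generic fiber $Y$, and $C\to Y$ a proper hyperbolic curve of genus $g$.
If the total space $C$ is dominated by a variety with good reduction, then the Jacobian of the generic fiber of $C\to Y$ has good reduction at the generic point of the special fiber of $\mathfrak{Y}$.
\label{introkey}
\end{thm}

The reason is as follows.
Let $T$ be the $2$-adic Tate module of the Jacobian of a fiber.
Dividing the divisor class $(2g-2)c-K_{C/Y}$ by powers of $2$, we lift the monodromy action on $T$ to an \emph{affine} action of $\pi_{1}(C)$, in which the fundamental group of the fiber gives all translations by $(2g-2)T$.
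By Grothendieck's specialization theorem, the inertia group at a rational point commutes with a subgroup of finite index of these translations.
Hence its linear part is trivial, and we are led to the N\'eron--Ogg--Shafarevich criterion.

Several ingredients come from earlier work.
The induction along the tower by the theorems of Faltings and Torelli is that of \cite{NT}.
The use of inertia at a rational point, together with monodromy groups of order prime to the residual characteristic, appears in \cite{Nag1} and \cite{Nag2}.
Passing from points of a base to the whole base is also a known type of argument (cf.\,\cite{Nag1} and \cite[Remark 1.5]{Duan}).
The affine action is an \'etale version of the crossed homomorphism on the pointed mapping class group studied by Earle \cite{Ear} and Morita \cite{Mor}.
Our contribution is the observation that, for the finiteness theorem, this action can replace the reduction theory of curves and polycurves.

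In Section \ref{prelim}, we fix terminology and recall the specialization theorem.
In Section \ref{jac}, we construct the affine action and prove Theorem \ref{introkey}.
In Section \ref{sectshaf}, we deduce Theorem \ref{introShaf}.

\section{Proper hyperbolic polycurves and good reduction}\label{prelim}
In this section, we give the definitions and record a formal consequence of the specialization theorem.
A \emph{variety} over a field is a geometrically integral separated scheme of finite type.

\begin{dfn}
\begin{enumerate}
\item A \emph{proper hyperbolic curve} of genus $g\geq 2$ is a proper smooth morphism $C\to Y$ whose geometric fibers are connected curves of genus $g$.
\item A \emph{tower of type} $(g_{1},\ldots,g_{n})$ over a field $K$ is a sequence
$$X_{n}\to X_{n-1}\to\cdots\to X_{0}=\Spec K$$
in which each $X_{i}\to X_{i-1}$ is a proper hyperbolic curve of genus $g_{i}$.
(In \cite{NT} this is called a sequence of parameterizing morphisms.)
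An isomorphism of towers is a compatible system of $K$-isomorphisms of their terms.
\item In this situation, $X_{n}$ is called a \emph{proper hyperbolic polycurve} of dimension $n$.
Its \emph{Euler--Poincar\'e characteristic} is $\prod_{i}(2-2g_{i})$.
\end{enumerate}
\label{poly}
\end{dfn}

\begin{dfn}
Let $R$ be a discrete valuation ring with field of fractions $K$, and $Z$ a proper smooth variety over $K$.
\begin{enumerate}
\item A \emph{smooth model} of $Z$ is a proper smooth $R$-scheme with generic fiber $Z$.
If one exists, we say that $Z$ has \emph{good reduction} over $R$.
\item We say that $Z$ is \emph{dominated by a variety with good reduction} over $R$ if there is a surjective $K$-morphism $W\to Z$ from a proper smooth variety $W$ with good reduction over $R$.
\end{enumerate}
\end{dfn}

The special fiber of a smooth model is nonempty and geometrically connected, by properness and Zariski's connectedness theorem.
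In particular, it is irreducible.
For abelian varieties, good reduction has its usual meaning of extension to an abelian scheme.

Let $K$ be a field of characteristic $0$, $\ol{K}$ an algebraic closure, and $G_{K}=\mathrm{Gal}(\ol{K}/K)$.
For a variety $Z$ over $K$, write $\Delta_{Z}=\pi_{1}(Z_{\ol{K}})$; this is the kernel of $\pi_{1}(Z)\to G_{K}$.
Given $z\in Z(K)$, we take the associated point $\ol{z}\in Z(\ol{K})$ as base point.
Then $z$ induces a section $z_{*}\colon G_{K}\to\pi_{1}(Z)$, so that $\pi_{1}(Z)=\Delta_{Z}\rtimes z_{*}(G_{K})$.

A profinite group is \emph{pro-$p'$} if all its finite continuous quotients have order prime to $p$; for $p=0$ this is no condition.
We write $\Gamma^{p'}$ for the maximal pro-$p'$ quotient of a profinite group $\Gamma$.

\begin{prop}[Grothendieck]
Let $R$ be a strictly henselian discrete valuation ring of residual characteristic $p\geq0$, whose field of fractions $K$ has characteristic $0$.
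Let $\mathfrak{Z}$ be a smooth model of a proper smooth variety $Z$ over $K$.
Then the natural map $\Delta_{Z}^{p'}\to\pi_{1}(\mathfrak{Z})^{p'}$ is an isomorphism.
\label{sp}
\end{prop}

\begin{proof}
This is \cite[X, Corollaire 3.9]{SGA1}, since $\pi_{1}(\mathfrak{Z})$ is the fundamental group of the geometric special fiber by proper base change \cite[XII, \S5]{SGA4}.
\end{proof}

\begin{lem}
In the situation of Proposition \ref{sp}, let $z\in Z(K)$, and let $\phi\colon\pi_{1}(Z)\to G$ be a continuous homomorphism to a pro-$p'$ group.
\begin{enumerate}
\item The subgroup $\phi(z_{*}(G_{K}))$ centralizes $\phi(\Delta_{Z})$.
\item If $\phi(z_{*}(G_{K}))$ is trivial, then $\phi$ factors through $\pi_{1}(\mathfrak{Z})$.
\end{enumerate}
\label{central}
\end{lem}

\begin{proof}
Let $q\colon\pi_{1}(Z)\to\pi_{1}(\mathfrak{Z})^{p'}$ be the natural map.
By properness, $z$ extends to an $R$-point of $\mathfrak{Z}$.
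As $\pi_{1}(\Spec R)$ is trivial, $q$ kills $z_{*}(G_{K})$.
By Proposition \ref{sp}, there is a continuous homomorphism $\phi_{0}\colon\pi_{1}(\mathfrak{Z})^{p'}\to G$ such that $\phi$ and $\phi_{0}\circ q$ agree on $\Delta_{Z}$.
For $\tau\in z_{*}(G_{K})$ and $\delta\in\Delta_{Z}$, we get
$$\phi(\tau\delta\tau^{-1})=\phi_{0}(q(\tau\delta\tau^{-1}))=\phi_{0}(q(\delta))=\phi(\delta).$$
This is assertion 1.
Under the hypothesis of assertion 2, $\phi$ and $\phi_{0}\circ q$ also agree on $z_{*}(G_{K})$, so they are equal.
\end{proof}

\section{Good reduction of the Jacobian of a family of proper hyperbolic curves}\label{jac}
In this section, we prove Theorem \ref{introkey}.
Let $K$ be a field of characteristic $0$, $Y$ a proper smooth variety over $K$, and $f\colon C\to Y$ a proper hyperbolic curve of genus $g$.
The relative Jacobian $J=\Pic^{0}_{C/Y}$ is an abelian scheme over $Y$ \cite[9.4, Proposition 4]{BLR}.

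Given a base point $\ol{c}\in C(\ol{K})$ with image $\ol{y}\in Y(\ol{K})$, put
$$T=\varprojlim_{m}J_{\ol{y}}[2^{m}]\cong\Z_{2}^{2g},$$
and let $r\colon\pi_{1}(Y)\to\GL(T)$ be the representation defined by the finite \'etale $Y$-schemes $J[2^{m}]$.
We regard $T\rtimes\GL(T)$ as the group of affine transformations of $T$, and $T$ as its subgroup of translations.

\begin{lem}
There is a continuous homomorphism
$$\rho\colon\pi_{1}(C)\to T\rtimes\GL(T)$$
with linear part $r\circ f_{*}$ such that $\rho(\Delta_{C})$ contains $(2g-2)T$.
\label{affine}
\end{lem}

\begin{proof}
Consider the $Y$-morphism
$$\sigma\colon C\to J,\qquad x\mapsto \bigl[O((2g-2)x)\otimes\omega_{C/Y}^{-1}\bigr].$$
Let $P_{m}\to C$ be the pullback along $\sigma$ of the finite \'etale covering $[2^{m}]\colon J\to J$.
It is a torsor under $f^{*}J[2^{m}]$, and multiplication by $2$ gives maps $P_{m+1}\to P_{m}$.
The limit of the fibers over $\ol{c}$,
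$$P=\varprojlim_{m}\,\{a_{m}\in J_{\ol{y}}(\ol{K})\mid 2^{m}a_{m}=\sigma(\ol{c})\},$$
is therefore a $T$-torsor with a continuous action of $\pi_{1}(C)$ satisfying
$$\gamma(a+t)=\gamma(a)+r(f_{*}\gamma)\,t\qquad(\gamma\in\pi_{1}(C),\ a\in P,\ t\in T).$$
Choose an origin $a=(a_{m})\in P$.
This identifies $P$ with $T$, and the action becomes a homomorphism $\rho$ with linear part $r\circ f_{*}$.

We compute $\rho$ on the fundamental group of the fiber $C_{\ol{y}}$, whose image in $\pi_{1}(C)$ lies in $\Delta_{C}$.
Let $\alpha\colon C_{\ol{y}}\to J_{\ol{y}}$ be the Abel--Jacobi map $x\mapsto[O(x-\ol{c})]$.
On this fiber we have $\sigma=(2g-2)\alpha+\sigma(\ol{c})$.
Thus translation by $-a_{m}$ identifies $P_{m}|_{C_{\ol{y}}}$ with the pullback of $[2^{m}]\colon J_{\ol{y}}\to J_{\ol{y}}$ along $(2g-2)\alpha$, compatibly in $m$.
It follows that $\pi_{1}(C_{\ol{y}})$ acts by translations, through $2g-2$ times the homomorphism
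$$\pi_{1}(C_{\ol{y}},\ol{c})\xrightarrow{\ \alpha_{*}\ }\pi_{1}(J_{\ol{y}},0)\twoheadrightarrow T.$$
The map $\alpha_{*}$ is surjective, since it identifies $\pi_{1}(J_{\ol{y}})$ with the abelianization of $\pi_{1}(C_{\ol{y}})$ \cite[Proposition 9.1]{Mil}.
Hence the image of $\pi_{1}(C_{\ol{y}})$ is $(2g-2)T$.
\end{proof}

Write $N_{g}$ for the order of $\GL_{2g}(\F_{2})$.

\begin{thm}
Suppose that $K$ is the field of fractions of a discrete valuation ring $R$ in which $N_{g}$ is invertible, that $Y$ has a smooth model $\mathfrak{Y}$ over $R$, and that $C$ is dominated by a variety with good reduction over $R$.
Let $\xi$ be the generic point of the special fiber of $\mathfrak{Y}$.
Then the abelian variety $J_{K(Y)}$ has good reduction over $O_{\mathfrak{Y},\xi}$.
\label{key}
\end{thm}

\begin{proof}
Let $p\geq0$ be the residual characteristic of $R$.
As $N_{g}$ is even, $p\neq2$.
The N\'eron--Ogg--Shafarevich criterion says that an abelian variety has good reduction over a discrete valuation ring of residual characteristic different from $2$ if and only if its $2$-adic Tate module is unramified (see \cite[7.4, Theorem 5]{BLR}, where the residue field may be imperfect).
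So we have to show that the $2$-adic Tate module of $J_{K(Y)}$ is unramified at $\xi$.
Base change to the strict henselization of $R$ preserves the hypotheses and does not change the strict henselization of $O_{\mathfrak{Y},\xi}$.
We may thus assume that $R$ is strictly henselian.

Let $h\colon W\to C$ be a surjective morphism from a variety with good reduction.
The special fiber of a smooth model of $W$ is nonempty and smooth over a separably closed field, so it has a rational point.
By Hensel's lemma, there is a point $w\in W(K)$.
Put $c=h(w)$ and $y=f(c)$, and take $T$, $r$ and $\rho$ as above for the base point $\ol{c}$.
The group $T\rtimes\GL(T)$ is an extension of $\GL_{2g}(\F_{2})$ by a pro-$2$ group, so it is pro-$p'$.

The subgroup $h_{*}(\Delta_{W})$ has finite index in $\Delta_{C}$.
Indeed, let $E$ be the residue field of a closed point of the generic fiber of $h_{\ol{K}}$.
Up to a change of base point, the composite $G_{E}\to G_{\ol{K}(C)}\to\Delta_{C}$ factors through $h_{*}$.
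The first arrow has image of finite index because $E/\ol{K}(C)$ is finite, and the second is surjective because $C_{\ol{K}}$ is normal.
By Lemma \ref{affine}, it follows that $\rho(h_{*}(\Delta_{W}))$ contains a subgroup of finite index of $(2g-2)T$, and hence contains $dT$ for some integer $d\geq1$.

Let $\tau\in G_{K}$.
By Lemma \ref{central}.1, applied to $W$, $w$ and $\rho\circ h_{*}$, the affine transformation $\rho(c_{*}\tau)$ commutes with the translation by every $t\in dT$.
On the other hand, its linear part is $r(y_{*}\tau)$, so it conjugates the translation by $t$ into the translation by $r(y_{*}\tau)t$.
Therefore $r(y_{*}\tau)$ fixes $dT$ pointwise.
Since $T$ is torsion-free, $r(y_{*}\tau)=1$.

Now Lemma \ref{central}.2, applied to $Y$, $y$ and $r$, shows that $r$ factors through $\pi_{1}(\mathfrak{Y})$.
In other words, every $J[2^{m}]$ extends to a finite \'etale covering of $\mathfrak{Y}$.
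In particular, the Tate module is unramified at $\xi$.
\end{proof}

\section{Finiteness of proper hyperbolic polycurves with good reduction}\label{sectshaf}
In this section, we prove Theorem \ref{introShaf}.
We first state the two classical results which give the case of curves; they are also the starting point of \cite[Section 3]{NT}.

\begin{prop}
Let $B$ be an integral domain, smooth and of finite type over $\Z$, with field of fractions $L$, and let $g\geq2$.
\begin{enumerate}
\item (Faltings \cite[VI, \S1, Theorem 2]{Fal}.)
Up to $L$-isomorphism, only finitely many principally polarized abelian varieties of dimension $g$ over $L$ have good reduction at every prime ideal of $B$ of height $1$.
\item (Torelli, cf.\,\cite[Corollary 12.2]{Mil}.)
Two proper hyperbolic curves over $L$ whose canonically polarized Jacobians are $L$-isomorphic are themselves $L$-isomorphic.
\end{enumerate}
\label{Fal}
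\end{prop}

We weaken the hypothesis of good reduction to one which visibly passes down a tower.

\begin{thm}
Let $S$ be an integral scheme, flat and of finite type over $\Z$, with function field $K$, and fix $g_{1},\ldots,g_{n}\geq2$.
Up to isomorphism, there are only finitely many towers $X_{n}\to\cdots\to X_{0}$ of type $(g_{1},\ldots,g_{n})$ over $K$ with the following property:
\begin{itemize}
\item[$(*)$] for every regular point $s\in S$ of codimension $1$, $X_{n}$ is dominated by a variety with good reduction over $O_{S,s}$.
\end{itemize}
The dominating variety is allowed to depend on $s$.
\label{Shaf}
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
Let $n\geq1$.
Since $X_{n}\to X_{n-1}$ is surjective, the truncated tower $X_{n-1}\to\cdots\to X_{0}$ also satisfies $(*)$.
By induction it lies in one of finitely many isomorphism classes, so we may fix it.
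Put $Y=X_{n-1}$ and $g=g_{n}$.
We must show that the proper hyperbolic curves $C\to Y$ of genus $g$ for which $X_{n}=C$ satisfies $(*)$ form finitely many $Y$-isomorphism classes.

By spreading out, choose a nonempty affine open subscheme $U\subset S$, smooth over $\Z[1/N_{g}]$, and a proper smooth $U$-scheme $\mathfrak{Y}$ with generic fiber $Y$.
Then $\mathfrak{Y}$ is integral and smooth over $\Z$, with function field $K(Y)$.
Choose also a nonempty affine open subscheme $\Spec B\subset\mathfrak{Y}$.
None of these choices depends on $C$.

Let $C\to Y$ be one of our curves, and $J$ its relative Jacobian.
We claim that $J_{K(Y)}$ has good reduction at every point $\xi\in\mathfrak{Y}$ of codimension $1$.
If $\xi\in Y$, this holds because $J$ is an abelian scheme over $Y$.
Otherwise, by flatness, the image $s\in U$ of $\xi$ has codimension $1$, and $\xi$ is the generic point of the fiber $\mathfrak{Y}_{s}$.
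The claim then follows from $(*)$ and Theorem \ref{key} with $R=O_{S,s}$.
By Proposition \ref{Fal}, the generic fibers $C_{K(Y)}$ therefore form finitely many $K(Y)$-isomorphism classes.

Finally, the generic fiber determines $C\to Y$.
Indeed, for two proper hyperbolic curves $C$ and $C'$ of genus $g$ over $Y$, the scheme $\mathrm{Isom}_{Y}(C,C')$ is finite over $Y$ \cite[Theorem 1.11]{DM}.
Since $Y$ is normal, every section of it over $\Spec K(Y)$ extends to a section over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introShaf}]
Each polycurve $X$ in question is the top of a tower whose type satisfies $\prod_{i}(2g_{i}-2)=|\chi|$, and there are only finitely many such types.
The identity morphism of $X$ shows that $(*)$ holds.
We conclude by Theorem \ref{Shaf}.
\end{proof}

\end{document}
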